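\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\diii}{_{(3)}}
\newcommand{\lu}{\leftharpoonup}
\newcommand{\ld}{\leftharpoondown}
\newcommand{\AL}{{\cal A}_L}
\newcommand{\asl}{{{}_LA}}
\newcommand{\aul}{{{}^L\!A}}
\newcommand{\sd}{{{}_*A}}
\newcommand{\U}{\Upsilon}

\begin{document}

\title{\bf The Larson--Sweedler theorem for bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

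\begin{abstract}
In \cite{B} one half of a Larson--Sweedler theorem for Hopf algebroids was
proven, for integrals defined by two identities that encode the antipode.
We complete this result over an arbitrary base ring. We prove that a
bialgebroid is a Frobenius Hopf algebroid if and only if its regular module
has a non-degenerate invariant. In order to go beyond the Frobenius case we
use integrals with coefficients in a module over the base ring. A finite
bialgebroid has a non-degenerate left integral with coefficients if and only
if it is a $\times_L$-Hopf algebra which is flat as a right module over its
target subring. It has a non-degenerate right integral with coefficients if
and only if it is a Hopf algebroid, and all antipodes arise from such
integrals. Examples show that neither the coefficients nor the flatness can
be omitted.
\end{abstract}

\section{Introduction}

Bialgebroids play the role of bialgebras when the scalars form a
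non-commutative ring. They go back to Takeuchi \cite{T} and Lu \cite{Lu}.
Our conventions are those of \cite{B}.

\begin{defi}
A {\em left bialgebroid} $\AL=(A,L,s,t,\gamma,\pi)$ is given by rings $A$ and
$L$, homomorphisms $s:L\to A$ and $t:L^{op}\to A$ with commuting ranges, and
an $L$-coring structure $(\gamma,\pi)$ on the bimodule
$l\cdot a\cdot l'=s(l)t(l')a$. Writing $\gamma(a)=a\di\ot a\dii$, one
requires
\begin{equation}\label{tak}
a\di t(l)\ot a\dii=a\di\ot a\dii s(l),
\end{equation}
that $\gamma$ be multiplicative and unital, and that $\pi(1)=1$ and
$\pi(ab)=\pi(a\,s\pi(b))=\pi(a\,t\pi(b))$.
\end{defi}

Three $L$-module structures on $A$ will occur:
\[
\asl:\ l\cdot a=s(l)a,\qquad A_L:\ a\cdot l=t(l)a,\qquad
\aul:\ l\cdot a=a\,t(l).
\]
We call a module {\em finite} if it is finitely generated and projective.
As in \cite{B}, the bialgebroid is {\em finite} if $\asl$ and $A_L$ are
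finite. A {\em left integral} is an element $\ell\in A$ with
$a\ell=s\pi(a)\ell$ for all $a\in A$. There are two Hopf conditions on
$\AL$. It is a {\em $\times_L$-Hopf algebra} \cite{Sch} if its Galois map is
bijective. More restrictively, it may carry a bijective antipode, which makes
it a {\em Hopf algebroid} \cite{B,BSz}.

Larson and Sweedler \cite{LS} characterized the Hopf algebras among the
finite dimensional bialgebras by the existence of a non-degenerate left
integral. The problem of extending this to bialgebroids was raised in
\cite[Section 6]{B} and \cite[Section 5]{BSz}. A partial answer is
\cite[Theorem 6.3]{B}. Stated for left bialgebroids, it produces an antipode
on a finite $\AL$ from a non-degenerate element $\U\in A$ for which
\begin{equation}\label{old}
\{\U\di a\ot\U\dii\mid a\in A\}=\{\U\di\ot\U\dii a\mid a\in A\}.
\end{equation}
This falls short of the classical theorem in two ways. The hypothesis is not
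the invariance of $\U$ but the identity (\ref{old}), which already contains
the anti-automorphism that becomes the antipode. Moreover, the hypothesis is
not necessary. It makes $A$ a Frobenius extension of $L$, and a finite Hopf
algebroid need not even be quasi-Frobenius \cite{B2}.

The later integral theories of B\"ohm \cite{B2} and Chemla \cite{Ch} take a
Hopf condition for granted and determine when a non-degenerate integral
exists. Szlach\'anyi \cite{Sz} describes the Hopf algebroids having such an
integral, the {\em Frobenius Hopf algebroids}, as distributive Frobenius
double algebras. Theorems deducing the Hopf property from integrals are known
for bialgebras over commutative rings \cite{P}, for weak bialgebras \cite{V},
in the multiplier setting \cite{VDW,KVD} and for semi-Hopf categories
\cite{BFVV}. The closest one in spirit is the recent theorem on Hopf monads
\cite{HM}. It works with module maps from the monoidal unit to free modules
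and with the copairings they define, and it shows that over a finite tensor
category one perfect copairing suffices. Our left integrals with coefficients
are module maps of this kind. However, the category of $L$-bimodules is in
general neither rigid nor finite, and our coefficients are one-sided modules
subject to no condition.

We prove the following, with no assumption on $L$.
\begin{itemize}
\item A left bialgebroid has a non-degenerate left integral if and only if it
underlies a Frobenius Hopf algebroid (Theorem \ref{LS}). In particular
invariance and non-degeneracy imply (\ref{old}).
\item If $A_L$ is finite, then there is a non-degenerate left integral with
coefficients in some $L$-module if and only if $\AL$ is a $\times_L$-Hopf
algebra and $\aul$ is flat (Theorem \ref{galois}).
\item Once coefficients are allowed in (\ref{old}), the condition of \cite{B}
becomes necessary and sufficient for a finite bialgebroid to be a Hopf
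algebroid (Theorem \ref{anti}).
\end{itemize}
As in the classical case, an integral readily gives a one-sided inverse of
the Galois map. For bialgebras over a field one then counts dimensions. Over
a general ring this is not possible, and the counting is replaced by the
inversion formula (\ref{inv}).

Sections \ref{bgd} and \ref{hgd} contain what we need about bialgebroids and
Hopf algebroids. In Section \ref{int} we relate integrals with coefficients
to the Galois map. The antipode is constructed in Section \ref{ant}, and
Section \ref{exs} shows by examples that the statements are sharp.

\section{Bialgebroids}\label{bgd}

Fix a left bialgebroid $\AL$. The axioms imply $\pi s=\pi t=\id_L$ and
\[
\gamma\big(s(l)t(l')\,a\,s(m)t(m')\big)=s(l)a\di s(m)\ot t(l')a\dii t(m').
\]
A left $A$-module is an $L$-bimodule by $l\cdot m\cdot l'=s(l)t(l')m$. The
left $A$-modules form a monoidal category. The product is $M\ot_LN$ with
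$a\cdot(m\ot n)=a\di m\ot a\dii n$, and the unit is $L$ with
$a\cdot l=\pi(a\,s(l))$. The word {\em $A$-linear} refers to this category.
Both $\gamma$ and $\pi$ are $A$-linear.

The $L$-duals of $A_L$, $\asl$ and $\aul$ are denoted by $A_*$, $\sd$ and
$A^\dagger$. Their respective elements $\phi$, $\psi$ and $f$ are the
additive maps $A\to L$ with
\[
\phi(t(l)a)=\phi(a)l,\qquad \psi(s(l)a)=l\psi(a),\qquad f(a\,t(l))=lf(a).
\]
Put $a\lu\phi=s\phi(a\di)a\dii$ and $a\ld\psi=t\psi(a\dii)a\di$. These are
right actions of the rings $A_*$ and $\sd$, which have the unit $\pi$ and the
products $(\phi\phi')(a)=\phi'(a\lu\phi)$ and
$(\psi\psi')(a)=\psi'(a\ld\psi)$. If $A_L$ is finite, the maps $\phi\ot\id$
separate the points of $A\ot_LM$ for every left $L$-module $M$. If $\asl$ is
finite, the same holds for the maps $\id\ot\psi$ on $M\ot_LA$ for every right
$L$-module $M$.

A right $L$-module $V$ can be induced in two ways:
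\begin{align*}
P_V&=A\ot_tV, & a\,t(l)\ot v&=a\ot vl,\\
Q_V&=V\ot_LA, & vl\ot a&=v\ot s(l)a.
\end{align*}
The first is a left $A$-module with the $A$-linear coaction
$\delta:P_V\to A\ot_LP_V$, $a\ot v\mapsto a\di\ot(a\dii\ot v)$. The second is
a right $A$-module. It has a commuting right $L$-action
$(v\ot a)\cdot l=v\ot t(l)a$ and the coaction
$\id\ot\gamma:Q_V\to Q_V\ot_LA$. We write the coactions as
$p\mapsto p\di\ot p\dii$ and $q\mapsto q\di\ot q\dii$. They give right
actions of $A_*$ and $\sd$:
\[
p\lu\phi=s\phi(p\di)\,p\dii,\qquad q\ld\psi=q\di\cdot\psi(q\dii).
\]
For $V=L$ both $P_V$ and $Q_V$ are identified with $A$.

For a left $A$-module $M$ there is the $A$-linear map
\[
\alpha_M:A\ot_tM\to A\ot_LM,\qquad a\ot m\mapsto a\di\ot a\dii m .
\]
The {\em Galois map} is $\alpha=\alpha_A$. If it is bijective then so is
every $\alpha_M=\alpha\ot_AM$. The next lemma is a standard consequence of
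Schauenburg's description of the inner hom functors \cite{Sch}.

\begin{lemma}\label{dual}
Let $\alpha$ be bijective and let $A_L$ be finite, with dual bases
$b_k\in A$ and $\beta_k\in A_*$. Then $A_*$ has a left $A$-action with
$(s(l)t(l')\cdot\phi)(a)=l\phi(s(l')a)$ for which the following maps are
$A$-linear:
\begin{align*}
\ev:A_*\ot_LA&\to L,& \phi\ot a&\mapsto\phi(a);&
L&\to A\ot_LA_*,& 1&\mapsto\textstyle\sum_kb_k\ot\beta_k;\\
A_*&\to A_*,& \phi&\mapsto\phi(-a)\quad(a\in A);&
L&\to A_*,& 1&\mapsto\pi .
\end{align*}
\end{lemma}

\begin{proof}
For a left $A$-module $Y$ let $[A,Y]$ be the group of right $L$-module maps
$A_L\to Y$. Since $\alpha$ is bijective, $g\mapsto g(1\ot-)$ identifies
$\Hom_A(A\ot_LA,Y)$ with $[A,Y]$. Right multiplication in the first tensor
factor thus makes $[A,Y]$ a left $A$-module, on which $s(L)$ and $t(L)$ act
as stated. The hom-tensor adjunction shows that the $A$-linear maps
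$N\to[A,Y]$ are exactly the maps $n\mapsto g(n\ot-)$ with $g:N\ot_LA\to Y$
$A$-linear.

For $Y=L$ this gives the $A$-linearity of $\ev$. It also gives that of the
last two maps, which correspond to $\phi\ot b\mapsto\ev(\phi\ot ba)$ and to
$\pi$. For $Y=A$ it shows that $L\to[A,A]$, $1\mapsto\id$, and the canonical
bijection $A\ot_LA_*\to[A,A]$ are $A$-linear, since they correspond to $\id$
and $\id\ot\ev$. This proves the claim about the second map.
\end{proof}

\section{Hopf algebroids}\label{hgd}

We use \cite[Definition 4.1]{BSz}, which is equivalent to the definition in
\cite{B} by \cite[Proposition 4.2]{BSz}.

\begin{defi}
An {\em antipode} of $\AL$ is an anti-automorphism $S$ of the ring $A$ with
$S\circ t=s$ such that, in $A\ot_LA$ and for all $a\in A$,
\begin{align}
S(a\di)_{(1')}\,a\dii\ot S(a\di)_{(2')}&=1\ot S(a),\label{ax1}\\
S^{-1}(a\dii)_{(1')}\ot S^{-1}(a\dii)_{(2')}\,a\di&=S^{-1}(a)\ot1.\label{ax2}
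\end{align}
The pair $(\AL,S)$ is then a {\em Hopf algebroid}.
\end{defi}

An anti-automorphism with $S\circ t=s$ is an isomorphism of modules
$\aul\to\asl$. So $\aul$ is finite in every finite Hopf algebroid. Applying
$\id\ot\pi$ to (\ref{ax1}) gives
\begin{equation}\label{lu}
S(a\di)a\dii=t\pi S(a).
\end{equation}

\begin{lemma}\label{oneax}
Let $S$ be an anti-automorphism of $A$ satisfying $S\circ t=s$ and
(\ref{ax1}). Then (\ref{ax2}) holds if and only if $\alpha$ is bijective.
\end{lemma}

\begin{proof}
Consider the bijection $\sigma:A\ot_tA\to A\ot_LA$, $a\ot b\mapsto b\ot S(a)$,
and the endomorphism $\omega(a\ot b)=S(a)\di b\ot S(a)\dii$ of $A\ot_LA$.
Both are well defined because $S\circ t=s$. Identity (\ref{ax1}) gives
$\omega\alpha=\sigma$, so $\sigma^{-1}\omega$ is a left inverse of $\alpha$.
Identity (\ref{ax2}) says that $\alpha\sigma^{-1}\omega$ fixes every element
$S^{-1}(a)\ot1$. This map commutes with right multiplication in the second
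factor. Hence (\ref{ax2}) is equivalent to $\alpha\sigma^{-1}\omega=\id$.
\end{proof}

\section{The theory of integrals with coefficients}\label{int}

Let $V$ be a right $L$-module.

\begin{defi}
A {\em left integral with coefficients in $V$} is an element $\ell\in P_V$
such that $a\ell=s\pi(a)\ell$ for all $a\in A$. It is {\em non-degenerate} if
the map
\[
C:A_*\to P_V,\qquad \phi\mapsto\ell\lu\phi
\]
is bijective.
\end{defi}

Taking $a=t(l)$ shows that $t(l)\ell=s(l)\ell$, hence also
$a\ell=t\pi(a)\ell$.

A {\em cointegral} (a $t$-integral on $\AL$ in the terminology of \cite{B2})
is an element $\rho\in A_*$ such that $a\lu\rho=t\rho(a)$ for all $a$. The
cointegrals form a right $L$-module $J$ with $(\rho l)(a)=\rho(s(l)a)$. From
$(a\,t(l))\lu\rho=(a\lu\rho)t(l)$ we get $\rho(a\,t(l))=l\rho(a)$, so
$J\subset A^\dagger$. For $\rho\in J$, $y\in A$ and
$z=\sum_nc_n\ot d_n\in A\ot_tA$ the definition gives
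\begin{equation}\label{strong}
(\rho\ot\id)\big(y\cdot\alpha(z)\big)=\sum_nt\rho(yc_n)\,d_n .
\end{equation}

\begin{defi}
A {\em cointegral with coefficients in $V$} is a right $L$-module map
$V\to J$, $v\mapsto\rho_v$. It is {\em non-degenerate} if the map
\[
\Theta:Q_V\to A^\dagger,\qquad v\ot a\mapsto\rho_v(a\,-)
\]
is bijective.
\end{defi}

We also write $\rho(v\ot a)=\rho_v(a)$. Thus $\rho:Q_V\to L$ satisfies
$\rho(q\cdot l)=\rho(q)l$, and $\Theta(q)(b)=\rho(qb)$.

The following lemma carries the main computation.

\begin{lemma}\label{key}
Let $A_L$ be finite and let $\ell\in P_V$ be a non-degenerate left integral.
For $v\in V$ and $p\in P_V$ put
\[
\rho_v=C^{-1}(1\ot v),\qquad \lambda(p)=C^{-1}(p)(1).
\]
Then $v\mapsto\rho_v$ is a cointegral with coefficients in $V$. The map
$\lambda:P_V\to L$ is left $L$-linear and
\begin{equation}\label{lam}
t\lambda(p\dii)\,p\di=s\lambda(p),\qquad \lambda(a\ell)=\pi(a).
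\end{equation}
Finally, for all $a,b\in A$ and $v\in V$,
\begin{equation}\label{inv}
C^{-1}(a\ot v)(b)=\lambda\big(a\,C(\rho_v(-b))\big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
C(l\phi)=s(l)C(\phi),\qquad C\big(\phi(s(l)-)\big)=t(l)C(\phi),\qquad
C(\phi\phi')=C(\phi)\lu\phi',
\]
where the second identity uses $s(l)\ell=t(l)\ell$. By the first identity
$\lambda$ is left $L$-linear, and by the second
$\rho_{vl}=\rho_v(s(l)-)$. By the third,
$C(\rho_v\phi)=s\phi(1)\ot v=C(\phi(1)\rho_v)$. So
$\phi(a\lu\rho_v)=\phi(1)\rho_v(a)=\phi(t\rho_v(a))$ for every $\phi$, which
means that $\rho_v\in J$. For $p=C(\phi)$ and any $\phi'\in A_*$,
\[
\phi'\big(t\lambda(p\dii)p\di\big)=\lambda(p\lu\phi')=(\phi\phi')(1)
=\phi'(s\lambda(p)).
\]
This is the first identity of (\ref{lam}). The second one follows from
$\ell=C(\pi)$, which gives $\lambda(\ell)=1$.

To prove (\ref{inv}) fix $a$ and $v$, write
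$\delta(\ell)=\sum_ku_k\ot p_k$ and put
\[
g(b)=C(\rho_v(-b))=\sum_ks\rho_v(u_kb)\,p_k,\qquad
\phi(b)=\lambda(a\,g(b)).
\]
We must show that $\phi\in A_*$ and $C(\phi)=a\ot v$.

For $l\in L$ let $r_l$ be the $A$-linear endomorphism
$c\ot w\mapsto c\,s(l)\ot w$ of $P_V$. Since
$\delta(r_lp)=p\di s(l)\ot p\dii$, (\ref{lam}) implies
$\lambda(r_lp)=\lambda(p)l$. By (\ref{tak}) we have
$\sum_ku_kt(l)\ot p_k=\sum_ku_k\ot r_lp_k$, and therefore
$g(t(l)b)=r_lg(b)$. Hence $\phi(t(l)b)=\phi(b)l$, that is $\phi\in A_*$.

Let $\Lambda:P_V\ot_LP_V\to P_V$ be the action of $a$ followed by
$\id\ot\lambda$:
\[
\Lambda(p'\ot p)=t\lambda(a\dii p)\,a\di p'.
\]
Applying (\ref{lam}) to $ap$ we get
$\Lambda(p\di p'\ot p\dii)=s\lambda(ap)\,p'$. Thus
\[
C(\phi)=\sum_ks\lambda(a\,g(u_k))\,p_k=\Lambda(z),\qquad\text{where}\quad
z=\sum_kg(u_k)\di\,p_k\ot g(u_k)\dii .
\]
By coassociativity $\delta(g(b))=\sum_m(u_m\lu\rho_v(-b))\ot p_m$. For every
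$x\in A$ the invariance of $\ell$ gives
\[
\sum_k\big(x\lu\rho_v(-u_k)\big)p_k=\sum_ks\rho_v(x\di u_k)\,x\dii p_k
=(x\ell)\lu\rho_v=t\pi(x)(1\ot v).
\]
Using this for $x=u_m$ we find
$z=\sum_mt\pi(u_m)(1\ot v)\ot p_m=(1\ot v)\ot\ell$. Consequently
\[
C(\phi)=t\lambda(a\dii\ell)\,a\di\ot v=t\pi(a\dii)\,a\di\ot v=a\ot v.
\qedhere
\]
\end{proof}

We can now state the first main result.

\begin{theorem}\label{galois}
For any left bialgebroid $\AL$ the following are equivalent.
\begin{itemize}
\item[a)] $A_L$ is finite and there is a non-degenerate left integral with
coefficients in some right $L$-module $V$.
\item[b)] $\aul$ is finite and there is a non-degenerate cointegral with
coefficients in some right $L$-module $V$.
\item[c)] $\alpha$ is bijective, $A_L$ is finite and $\aul$ is flat.
\end{itemize}
In this case $V=J$ can be taken in a) and b). Moreover, a) holds with $V=L$
if and only if b) holds with $V=L$.
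\end{theorem}

In the proof, injectivity of $\alpha$ is obtained from faithfulness of the
cointegrals in the manner of \cite{VDW}. The step from c) to a) is the usual
Hopf module argument of \cite{LS}, compare \cite{Br,B2,Ch}.

\begin{proof}
{\em a) $\Rightarrow$ c):} We use the notation of Lemma \ref{key} and fix
finite sums $\ell=\sum_ia_i\ot v_i$ and $\delta(\ell)=\sum_ku_k\ot p_k$. For
$a\in A$ put
\[
a^{[k]}=a\ld\lambda(-p_k)=t\lambda(a\dii p_k)\,a\di .
\]
By (\ref{lam}),
\begin{equation}\label{onto}
\alpha\Big(\sum_ka^{[k]}\ot u_k\Big)
=\sum_ka\di\ot t\lambda(a\diii p_k)\,a\dii u_k
=a\di\ot s\lambda(a\dii\ell)=a\ot1 .
\end{equation}
Since $\alpha$ commutes with right multiplication in the second factor, it is
surjective.

Next we claim that
\begin{equation}\label{basis}
\sum_{i,k}a_i^{[k]}\,t\rho_{v_i}(u_kb)=b\qquad\text{for all }b\in A.
\end{equation}
By (\ref{tak}) we have $a^{[k]}t(l)=t\lambda(a\dii s(l)p_k)\,a\di$, whence
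\[
\sum_ka^{[k]}\,t\rho_v(u_kb)=t\lambda\big(a\dii\,C(\rho_v(-b))\big)\,a\di .
\]
A functional $\phi\in A_*$ maps this element to
$\lambda\big((a\lu\phi)\,C(\rho_v(-b))\big)$, which equals
$C^{-1}\big((a\lu\phi)\ot v\big)(b)$ by (\ref{inv}). So $\phi$ maps the left
hand side of (\ref{basis}) to $C^{-1}(\ell\lu\phi)(b)=\phi(b)$. This proves
the claim.

Formula (\ref{basis}) provides finite dual bases of $\aul$. Hence this module
is finite, and in particular flat. If $\alpha(\sum_nc_n\ot d_n)=0$, then by
(\ref{basis}) and (\ref{strong})
\[
\sum_nc_n\ot d_n=\sum_{i,k}a_i^{[k]}\ot\sum_nt\rho_{v_i}(u_kc_n)\,d_n=0 .
\]
So $\alpha$ is also injective.

\smallskip
{\em a) $\Rightarrow$ b):} Dividing $V$ by the kernel of $v\mapsto1\ot v$
does not change $P_V$. So we may assume that $V\to P_V$ is injective. For
$V=L$ this map is $t$, and no change is needed. We have just seen that $\aul$
is finite. Define
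\[
\Theta':A^\dagger\to Q_V,\qquad
f\mapsto\sum_{i,k}v_i\ot tf(a_i^{[k]})\,u_k .
\]
Then $\Theta\Theta'(f)(b)=\sum_{i,k}\rho_{v_i}(u_kb)f(a_i^{[k]})=f(b)$ by
(\ref{basis}). For the other composite fix $v\in V$ and consider the right
$L$-linear map $\nu:P_V\to V$, $c\ot w\mapsto w\rho_v(c)$. By (\ref{strong}),
(\ref{onto}) and the invariance of $\ell$,
\[
\Theta'\Theta(v\ot a)=\sum_iv_i\ot s\rho_v(a\di a_i)\,a\dii
=\nu(a\di\ell)\ot a\dii=\nu(\ell)\ot a .
\]
In $P_V$ we have $1\ot\nu(\ell)=\sum_it\rho_v(a_i)\ot v_i=\ell\lu\rho_v=1\ot v$.
Thus $\nu(\ell)=v$, and $\Theta$ is bijective.

\smallskip
{\em b) $\Rightarrow$ a), with the same $V$:} Choose dual bases $x_j\in A$
and $\Theta(q_j)\in A^\dagger$ of $\aul$. Then
\begin{equation}\label{cas}
b=\sum_jx_j\,t\rho(q_jb),\qquad q=\sum_jq_j\cdot\rho(qx_j),\qquad
\sum_jax_j\ot q_j=\sum_jx_j\ot q_ja\ \text{ in }A\ot_tQ_V .
\end{equation}
The second identity follows from the first by applying the injective map
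$\Theta$. For the third, expand $ax_j$ by the first identity and then use the
second.

The map $\varepsilon:Q_V\to V$, $v\ot a\mapsto v\pi(a)$, is right $L$-linear
and satisfies $\varepsilon(qa)=\varepsilon(q\,s\pi(a))$. So by (\ref{cas})
the element $\ell=\sum_jx_j\ot\varepsilon(q_j)$ of $P_V$ is a left integral,
and
\begin{equation}\label{norm}
\ell\lu\rho_v=\sum_jt\rho_v(x_j)\ot\varepsilon(q_j)
=1\ot\varepsilon\Big(\sum_jq_j\cdot\rho_v(x_j)\Big)=1\ot v .
\end{equation}

We construct the inverse of $C$ by averaging. For $w\in V$ there is a well
defined map
\[
h_w:P_V\ot_LA\to L,\qquad (a\ot v)\ot b\mapsto\rho_v\big(s\rho_w(a)\,b\big).
\]
It satisfies $h_{wl}(z)=h_w(s(l)\cdot z)$ and $h_w(t(l)\cdot z)=h_w(z)l$.
Therefore $h(w\ot y,z)=h_w(y\cdot z)$ defines a biadditive map on
$Q_V\times(P_V\ot_LA)$ with $h(q\cdot l,z)=h(q,z)l$ and
$h(qa,z)=h(q,a\cdot z)$. Put
\[
E:P_V\ot_LA\to L,\qquad E(z)=\sum_j\pi\big(x_j\,th(q_j,z)\big).
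\]
By the third identity of (\ref{cas}),
$E(a\cdot z)=\sum_j\pi(ax_j\,th(q_j,z))=a\cdot E(z)$. So $E$ is $A$-linear.
Furthermore
\[
h\big(w\ot y,(1\ot v)\ot b\big)=\rho_v\big((y\lu\rho_w)b\big)
=\rho_v(b)\rho_w(y),
\]
and the first identity of (\ref{cas}) yields
\begin{equation}\label{E1}
E((1\ot v)\ot b)=\pi\Big(\sum_jx_j\,t\rho(q_j)\,t\rho_v(b)\Big)=\rho_v(b).
\end{equation}

As $\ell$ is a left integral, the map $L\to A\ot_LP_V$,
$l\mapsto\delta(s(l)\ell)$, is $A$-linear. Composing it with $E$ in the two
possible ways we obtain $A$-linear endomorphisms
\[
p\mapsto sE(p\ot\ell\di)\,\ell\dii\quad\text{of }P_V,\qquad
b\mapsto tE(\ell\dii\ot b)\,\ell\di\quad\text{of }A .
\]
The first fixes the generators $1\ot v$ by (\ref{norm}) and (\ref{E1}), so it
is the identity. The second is right multiplication by some $e\in A$, and
\[
E(p\ot be)=E(p\ot\ell\di)E(\ell\dii\ot b)=E(p\ot b).
\]
Taking $p=1\ot v$ we get $\rho(qe)=\rho(q)$ for all $q\in Q_V$. So $e=1$ by
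(\ref{cas}). Both endomorphisms being identities, $A_L$ is finite and
$p\mapsto E(p\ot-)$ is the inverse of $C$.

\smallskip
{\em c) $\Rightarrow$ a):} Let $M=A_*$ be the $A$-module of Lemma \ref{dual}.
The map
\[
\delta:M\to A\ot_LM,\qquad \phi\mapsto\sum_k(b_k\lu\phi)\ot\beta_k
\]
is $A$-linear, since it is composed of $1\mapsto\sum_kb_k\ot\beta_k$,
$\gamma$ and $\ev$. It satisfies $(\phi'\ot\id)\delta(\phi)=\phi\phi'$. Hence
it is coassociative and counital. Also, $\delta(\phi)=1\ot\phi$ holds exactly
when $\phi\phi'=\phi'(1)\phi$ for all $\phi'$, that is, when $\phi\in J$.

Let $\delta'=\alpha_M^{-1}\delta:M\to A\ot_tM$. Then $J$ is the kernel of the
right $L$-linear map $\phi\mapsto\delta'(\phi)-1\ot\phi$. If
$\delta'(\phi)=\sum_nc_n\ot\phi_n$, then
\[
\sum_nc_n\ot\delta'(\phi_n)=\sum_nc_n\ot1\ot\phi_n .
\]
Indeed, the bijection $\alpha_{A\ot_LM}\circ(\id\ot\alpha_M)$ sends the two
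sides to $(\id\ot\delta)\delta(\phi)$ and $(\gamma\ot\id)\delta(\phi)$. Since
$\aul$ is flat, it follows that $\delta'$ takes values in
$P_J=A\ot_tJ\subset A\ot_tM$.

Let $\mu:P_J\to M$ be the action. Then $\mu\delta'=(\pi\ot\id)\delta=\id$ and
$\delta'\mu(a\ot\rho)=a\cdot\delta'(\rho)=a\ot\rho$. So $\mu$ is a bijection.
It is $A$-linear, and it is colinear because
$\delta(a\cdot\rho)=a\di\ot a\dii\cdot\rho$ for $\rho\in J$. By Lemma
\ref{dual} the element $\ell=\mu^{-1}(\pi)$ is a left integral. It satisfies
$\mu(\ell\lu\phi)=\pi\phi=\phi$, so $C=\mu^{-1}$ is bijective. The map
$J\to P_J$ is injective, so b) also holds with $V=J$.
\end{proof}

In particular, if $A_L$ and $\aul$ are finite, then $\AL$ is a
$\times_L$-Hopf algebra if and only if it has a non-degenerate left integral
with coefficients.

\section{Antipode from a non-degenerate integral}\label{ant}

A left bialgebroid has no counit with respect to which right invariance could
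be defined. Following the idea of \cite[Definition 6.1]{B}, we use
(\ref{old}) instead.

\begin{defi}\label{right}
Let $\AL$ be finite and let $V$ be a right $L$-module for which the right
$A$-module $Q_V$ is faithful. An element $\U\in Q_V$ is a
{\em non-degenerate right integral with coefficients in $V$} if
\begin{itemize}
\item[i)] the map $D:\sd\to Q_V$, $\psi\mapsto\U\ld\psi$, is bijective;
\item[ii)] the two sets in (\ref{old}) coincide as subsets of $Q_V\ot_LA$.
\end{itemize}
\end{defi}

For $V=L$ faithfulness is automatic, and the non-degenerate right integrals
of \cite[Section 6]{B} satisfy i) and ii). So the construction of the
antipode in \cite[Theorem 6.3]{B} is the case $V=L$ of the `if' part of the
next theorem.

\begin{theorem}\label{anti}
A finite left bialgebroid has an antipode if and only if it has a
non-degenerate right integral $\U$ with coefficients in some right
$L$-module. Each such $\U$ determines an antipode by
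\begin{equation}\label{S}
\U\di a\ot\U\dii=\U\di\ot\U\dii S(a),
\end{equation}
and every antipode is obtained in this way, with $V=J$.
\end{theorem}

\begin{proof}
{\em if part:} Define the right $L$-linear map $\rho:Q_V\to L$ by
$\rho(q)=D^{-1}(q)(1)$. For $q=D(\psi)$ and any $\psi'\in\sd$,
\[
\psi'\big(s\rho(q\di)q\dii\big)=\rho(q\ld\psi')=(\psi\psi')(1)
=\psi'(t\rho(q)).
\]
So $s\rho(q\di)q\dii=t\rho(q)$. This shows that $v\mapsto\rho(v\ot-)$ is a
cointegral with coefficients in $V$. Since $\U=D(\pi)$, it also shows that
$s\rho(\U\di)\U\dii=1$.

Consequently $\U\di\ot\U\dii b=0$ implies $b=0$. On the other hand
$\U\di a\ot\U\dii=0$ implies $D(\psi)a=0$ for all $\psi$, and then $a=0$ by
faithfulness. In view of ii), (\ref{S}) therefore defines an additive
bijection $S$, and
\begin{equation}\label{Sf}
S(a)=s\rho(\U\di a)\,\U\dii .
\end{equation}
It is an anti-automorphism because the right actions of $A$ on the two tensor
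factors commute, and $S\circ t=s$ by (\ref{tak}).

Applying the coaction of $Q_V$ to the first factor of (\ref{S}) gives
\[
\U\di a\di\ot\U\dii a\dii\ot\U\diii=\U\di\ot\U\dii\ot\U\diii S(a).
\]
Now apply $\rho$ to the first factor. Since
$\gamma(S(x))=s\rho(\U\di x)\U\dii\ot\U\diii$ by (\ref{Sf}), the result is
(\ref{ax1}).

The module $\aul\cong\asl$ is finite. By (\ref{Sf}),
\begin{equation}\label{TD}
\Theta(D(\psi))(a)=\rho(\U\di a)\psi(\U\dii)=\psi(S(a)).
\end{equation}
As $\psi\mapsto\psi\circ S$ is a bijection $\sd\to A^\dagger$, the map
$\Theta$ is bijective. By Theorem \ref{galois} so is $\alpha$, and Lemma
\ref{oneax} gives (\ref{ax2}).

\smallskip
{\em only if part:} Let $S$ be an antipode. Then $\alpha$ is bijective by
Lemma \ref{oneax} and $\aul$ is finite. Theorem \ref{galois} provides a
non-degenerate cointegral with coefficients in $J$. The module $Q_J$ is
faithful, since $Q_Ja=0$ implies $f(a)=0$ for all $f\in A^\dagger$. Put
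$\U=\Theta^{-1}(\pi\circ S)$ and consider the two maps $A\ot_LA\to A$,
\[
x\ot y\mapsto s\rho(\U\di x)\,\U\dii y\qquad\text{and}\qquad
x\ot y\mapsto S(x)y .
\]
By (\ref{strong}) and (\ref{lu}), both send $\alpha(a\ot b)$ to
$t\pi S(a)\,b$. So they are equal. This gives (\ref{Sf}) and hence
(\ref{TD}). Therefore $D$ is bijective. Moreover
$D(\psi)a=D\big(\psi(-S(a))\big)$, because $\Theta$ maps both sides to
$x\mapsto\psi(S(ax))$. Since the maps $\id\ot\psi$ separate points, this is
(\ref{S}). As $S$ is bijective, ii) follows.
\end{proof}

For integrals without coefficients the condition (\ref{old}) comes for free.
This gives the Larson--Sweedler theorem in its classical form. Recall from
\cite[Section 5]{B} and \cite[Section 5]{BSz} that a right integral in a Hopf
algebroid is an element $\U\in A$ with $\U a=\U\,t\pi S(a)$ for all $a$. It
is non-degenerate if $\phi\mapsto\U\lu\phi$ and $\psi\mapsto\U\ld\psi$ are
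bijections onto $A$. A Hopf algebroid with such an integral is called
{\em Frobenius}. By the same references, $\ell=S(\U)$ is then a left integral
for which $\phi\mapsto\ell\lu\phi$ and $\psi\mapsto\ell\ld\psi$ are
bijective.

\begin{theorem}\label{LS}
For any left bialgebroid $\AL$ the following are equivalent.
\begin{itemize}
\item[i)] There is a left integral $\ell\in A$ with
$\ell\lu A_*=A=\ell\ld\sd$.
\item[ii)] $A_L$ is finite and there is a left integral $\ell\in A$ for which
$A_*\to A$, $\phi\mapsto\ell\lu\phi$, is bijective.
\item[iii)] There is a cointegral $\rho$ for which $t\circ\rho$ is a
Frobenius homomorphism of the ring extension $t(L)\subset A$.
\item[iv)] $\AL$ has an antipode making it a Frobenius Hopf algebroid.
\end{itemize}
Given $\ell$ as in i) or ii), let $\rho\in A_*$ be defined by
$\ell\lu\rho=1$. Then
\[
S(a)=s\rho(\ell\di a)\,\ell\dii
\]
is an antipode, and $\ell$ is a two-sided integral in $(\AL,S)$.
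\end{theorem}

\begin{proof}
Write $C(\phi)=\ell\lu\phi$ and $D(\psi)=\ell\ld\psi$. These maps are
transposes of each other:
\begin{equation}\label{tr}
\psi(C(\phi))=\phi(\ell\di)\psi(\ell\dii)=\phi(D(\psi)).
\end{equation}

{\em i) $\Rightarrow$ ii):} By (\ref{tr}), surjectivity of either map implies
injectivity of the other. So both are bijective. Since $D$ is right
$L$-linear, the formula $a=t\big(D^{-1}(a)(\ell\dii)\big)\ell\di$ provides
finite dual bases of $A_L$.

{\em ii) $\Rightarrow$ i):} The map $C$ is an isomorphism of left $L$-modules
$A_*\to\asl$, so $\asl$ is finite. By (\ref{tr}) and the reflexivity of
$A_L$, the map $D$ is bijective.

{\em ii) $\Leftrightarrow$ iii):} These are the conditions a) and b) of
Theorem \ref{galois} with $V=L$.

{\em ii) $\Rightarrow$ iv):} By Theorem \ref{galois} the map $\alpha$ is
bijective, so Lemma \ref{dual} applies. The bijection $C$ is composed of the
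$A$-linear maps $l\mapsto\gamma(s(l)\ell)$ and $\ev$, so it is $A$-linear.
Conjugating $\phi\mapsto\phi(-a)$ by $C$ we thus obtain an endomorphism of
the left regular $A$-module. This is right multiplication by its value at
$1$, which is $C(\rho(-a))=S(a)$. So $C(\phi(-a))=C(\phi)S(a)$ for all
$\phi$, that is,
\begin{equation}\label{last}
\ell\di a\ot\ell\dii=\ell\di\ot\ell\dii S(a).
\end{equation}
We have seen that $\asl$ is finite and $D$ is bijective. Hence $\ell$
satisfies ii) also in the co-opposite bialgebroid
$(A,L^{op},t,s,\gamma^{op},\pi)$. There the same argument gives, for each
$a$, an element $a'\in A$ with $\ell\di\ot\ell\dii a=\ell\di a'\ot\ell\dii$.
Thus $\ell$ satisfies Definition \ref{right} with $V=L$, and $S$ is an
antipode by Theorem \ref{anti}. Applying $\id\ot\pi$ to (\ref{last}) and
using (\ref{tak}) we get $\ell a=\ell\,t\pi S(a)$. So $\ell$ is a
non-degenerate right integral in $(\AL,S)$.

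{\em iv) $\Rightarrow$ i)} was recalled before the theorem.
\end{proof}

The corresponding statements for right bialgebroids follow by passing to the
opposite ring.

\section{Examples}\label{exs}

Let $k$ be a field. In the first two examples $L$ is a $k$-algebra with a
finite basis $e_1,\dots,e_n$, and $L^*=\Hom_k(L,k)$. Both bialgebroids are
taken from \cite{Lu}.

\begin{ex}
{\em Arbitrary modules are needed as coefficients.} Let $A=L\ot_kL^{op}$ with
$s(l)=l\ot1$, $t(l)=1\ot l$, $\gamma(l\ot m)=s(l)\ot t(m)$ and
$\pi(l\ot m)=lm$. The flip makes it a finite Hopf algebroid. Here
$P_V=L\ot_kV$ and $A_*=\End_k(L)$. For $\ell=\sum_ie_i\ot v_i$ we have
$C(\phi)=\sum_i\phi(e_i)\ot v_i$. So $C$ is bijective exactly when the $v_i$
form a basis of $V$. The element $\ell$ is a left integral exactly when
$\sum_ile_i\ot v_i=\sum_ie_i\ot v_il$ for all $l$. Hence a non-degenerate
left integral with coefficients in $V$ exists if and only if $V\cong L^*$ as
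right $L$-modules. One can take $V=L$ only if $L$ is a Frobenius algebra. If
$L$ is not self-injective, then $V$ is not even projective.
\end{ex}

\begin{ex}
{\em Theorem \ref{galois} is sharp.} Let $A=\End_k(L)$, where $s(l)$ and
$t(l)$ are the left and right multiplications, $\pi(a)=a(1)$, and $\gamma$ is
determined by $a\di(x)a\dii(y)=a(xy)$. The modules $\asl$ and $A_L$ are free
of rank $n$. The left regular $A$-module is a sum of $n$ copies of the
monoidal unit $L$, and $\alpha_L$ is the identity of $A$. So $\alpha$ is
bijective. The module $\aul$ is a sum of $n$ copies of $L^*$, hence it is
flat exactly when $L$ is self-injective.

If $L$ is not self-injective, we obtain a finite $\times_L$-Hopf algebra
without non-degenerate left integrals, whatever the coefficients. Thus
flatness cannot be dropped from c).

If $L$ is self-injective but not Frobenius, the conditions of Theorem
\ref{galois} hold but there is no antipode. Indeed, an antipode would give
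$\aul\cong\asl$, hence $L^*\cong L$ by the Krull--Schmidt theorem. Thus
`$\alpha$ is bijective' cannot be strengthened to `there is an antipode' in
c), and Theorems \ref{galois} and \ref{anti} describe different classes of
bialgebroids.
\end{ex}

\begin{ex}
{\em The invariance in Theorem \ref{LS} must refer to the counit.} Let $L=k$
and let $A$ be the bialgebra of the monoid $\{1,e\}$ with $e^2=e$. The
element $1-e$ spans a two-sided ideal, and $\gamma(1-e)=1\ot1-e\ot e$ is a
non-degenerate tensor. Nevertheless $\alpha(e\ot(1-e))=0$. So $\pi$ cannot be
replaced by an arbitrary character in the definition of a left integral.
Likewise, ii) of Definition \ref{right} cannot be weakened to
$\U A=\U\,t(L)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{B} G. B\"ohm, {\em An alternative notion of Hopf algebroid},
arXiv:math/0301169.

\bibitem{B2} G. B\"ohm, {\em Integral theory for Hopf algebroids},
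Algebr. Represent. Theory 8 (2005), 563--599; corrected version
arXiv:math/0403195.

\bibitem{BSz} G. B\"ohm, K. Szlach\'anyi, {\em Hopf algebroids with bijective
antipodes: axioms, integrals and duals}, J. Algebra 274 (2004), 708--750.

\bibitem{Br} T. Brzezi\'nski, {\em The structure of corings},
Algebr. Represent. Theory 5 (2002), 389--410.

\bibitem{BFVV} M. Buckley, T. Fieremans, C. Vasilakopoulou, J. Vercruysse,
{\em A Larson--Sweedler theorem for Hopf $\cal V$-categories},
arXiv:1908.02049.

\bibitem{Ch} S. Chemla, {\em Integral theory for left Hopf left
bialgebroids}, arXiv:2007.09425.

\bibitem{KVD} B.-J. Kahng, A. Van Daele, {\em The Larson--Sweedler theorem
for weak multiplier Hopf algebras}, arXiv:1406.0299.

\bibitem{LS} R. G. Larson, M. E. Sweedler, {\em An associative orthogonal
bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{Lu} J.-H. Lu, {\em Hopf algebroids and quantum groupoids},
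Internat. J. Math. 7 (1996), 47--70.

\bibitem{P} B. Pareigis, {\em When Hopf algebras are Frobenius algebras},
J. Algebra 18 (1971), 588--596.

\bibitem{Sch} P. Schauenburg, {\em Duals and doubles of quantum groupoids
($\times_R$-Hopf algebras)}, Contemp. Math. 267 (2000), 273--299.

\bibitem{Sz} K. Szlach\'anyi, {\em The double algebraic view of finite
quantum groupoids}, arXiv:math/0402151.

\bibitem{T} M. Takeuchi, {\em Groups of algebras over $A\ot\bar A$},
J. Math. Soc. Japan 29 (1977), 459--492.

\bibitem{VDW} A. Van Daele, S. Wang, {\em The Larson--Sweedler theorem for
multiplier Hopf algebras}, arXiv:math/0408218.

\bibitem{V} P. Vecserny\'es, {\em Larson--Sweedler theorem and the role of
grouplike elements in weak Hopf algebras}, arXiv:math/0111045.

\bibitem{HM} {\em A Larson--Sweedler theorem for Hopf monads}, preprint,
arXiv:2612.47380.

\end{thebibliography}

\end{document}
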